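\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of Zwonek's theorem on Bergman completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zwonek showed that the Bergman kernel of a bounded Bergman complete plane
domain need not tend to infinity at the boundary. We deduce this from one
observation: for domains $D\subset G$, the function $\sqrt{1-K_G/K_D}$ is
$1$-Lipschitz with respect to the Bergman distance of $D$.
\end{abstract}

\maketitle

Write $\triangle(a,r):=\{z\in\C:|z-a|<r\}$ and $E:=\triangle(0,1)$. For a
domain $D\subset\C$ let $L^2_h(D)$ be the space of holomorphic functions in
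$L^2(D)$, with norm $\|\cdot\|_D$. The \emph{Bergman kernel} of $D$ is
\[
K_D(z):=\sup\{|f(z)|^2: f\in L^2_h(D),\ \|f\|_D\le1\}.
\]
It is the squared norm of the element of $L^2_h(D)$ that represents
evaluation at $z$.

If $D$ is bounded, then $K_D$ is smooth and positive, and the
\emph{Bergman metric} is
\[
\beta_D(z;X):=\Big(\frac{\partial^2\log K_D(z)}
{\partial z\,\partial\bar z}\Big)^{1/2}|X|.
\]
The \emph{Bergman distance} $b_D(w,z)$ is the infimum of the
$\beta_D$-lengths of piecewise $C^1$ curves from $w$ to $z$ in $D$. It
induces the usual topology, and $D$ is \emph{Bergman complete} if every
$b_D$-Cauchy sequence converges in $D$.

The following results relate completeness to the condition
\begin{equation}
K_D(z)\to\infty\quad\text{as } z\to\partial D. \tag{$*$}
\end{equation}

-- Bounded hyperconvex domains have both properties (see \cite{Ohs},
\cite{BP}, \cite{Her}).

-- For bounded plane domains, $(*)$ implies completeness (see \cite{Chen}).

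-- The converse is false, by Zwonek's theorem \cite[Theorem 5]{Z1}. His proof
bounds the kernel through an infinite, almost orthogonal Laurent
decomposition. It then obtains completeness from a result of Pflug and an
approximation theorem.

-- The kernel was later estimated in terms of logarithmic capacity (see
\cite{Z2}, \cite{PZ}), and Jucha \cite{Juc} found counterexamples among the
Zalcman type domains $E\setminus(\{0\}\cup\bigcup\bar\triangle(a_n,r_n))$
with $a_n>0$ decreasing geometrically. Put
$\theta_n:=1/(a_n\sqrt{-\log r_n})$. For these domains completeness amounts
to $\sum\theta_n=\infty$, and $(*)$ amounts to $\sum\theta_n^2=\infty$.

We prove Zwonek's theorem (Theorem \ref{main}) without Laurent
decompositions, capacities, approximation or localization. We delete discs
from $E$ one at a time. The $n$-th deletion multiplies the kernel, on the
region we pass to next, by $1+O(1/n^2)$, while reaching that region costs
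Bergman length at least $1/n$. The product of the factors converges and the
sum of the lengths does not.

The contrast between these two series is the one seen in Jucha's criteria.
Keeping the kernel bounded on circles that shrink to a point is Zwonek's
idea. The inductive deletion of small discs by means of (c) below comes from
\cite[Section 5]{JPZ}, where it gives domains without $(*)$ that are not
complete. What we add is Lemma \ref{lip}, which lets such an induction
control the distance as well. It rests on Kobayashi's description of the
Bergman metric through the projective Hilbert space \cite{Kob}; we reprove
the part we need.

We use three textbook facts (see e.g.\ \cite{JP}).
\begin{itemize}
\item[(a)] If $D\subset G$, then $K_G\le K_D$ on $D$.
\item[(b)] The kernels of $\triangle(a,r)$ and of
$\C\setminus\bar\triangle(a,r)$ are both given by
\[
\frac{r^2}{\pi(|z-a|^2-r^2)^2}.
\]
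\item[(c)] If $G$ is bounded and $a\in G$, then
$K_{G\setminus\bar\triangle(a,r)}\to K_G$ locally uniformly on
$G\setminus\{a\}$ as $r\to0$.
\end{itemize}
Fact (c) holds because the kernels of increasing domains converge locally
uniformly to the kernel of their union (Ramadanov's theorem), and isolated
singularities of $L^2_h$-functions are removable.

For a bounded domain $D$ and any domain $G$ with $D\subset G\subset\C$ put
\[
\sigma_{D,G}(z):=\sqrt{1-\frac{K_G(z)}{K_D(z)}},\qquad z\in D.
\]
By (a) this is well defined, and it does not decrease when $D$ is made
smaller.

\begin{lemma}\label{lip}
For all $w,z\in D$ we have
$|\sigma_{D,G}(w)-\sigma_{D,G}(z)|\le b_D(w,z)$.
\end{lemma}

Call $q\in\partial D$ \emph{circular} if, in some neighbourhood of $q$, the
domain $D$ coincides with the inside or with the outside of a circle.

\begin{corollary}\label{circ}
No $b_D$-Cauchy sequence tends to a circular point of $\partial D$.
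\end{corollary}

\begin{proof}[Proof of Corollary \ref{circ}]
Let $z\in D$ be close to a circular point $q$, and put
$\delta:=\dist(z,\partial D)$. Let $z^*$ be the reflection of $z$ through the
nearest boundary point. Then $|z-z^*|=2\delta$ and
\[
\triangle(z,\delta)\subset D\subset G_z:=\C\setminus\bar\triangle(z^*,\delta).
\]
By (a) and (b), $K_D(z)\le1/(\pi\delta^2)=9K_{G_z}(z)$, so
$\sigma_{D,G_z}(z)\le\sqrt{8/9}$. For a fixed $w\in D$, (b) gives
$K_{G_z}(w)\to0$, and so $\sigma_{D,G_z}(w)\to1$, as $z\to q$. Hence
Lemma~\ref{lip} yields
\[
\liminf_{z\to q}b_D(w,z)\ge1-\sqrt{8/9}>0\qquad\text{for every } w\in D,
\]
which excludes a Cauchy sequence tending to $q$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lip}]
We work in $L^2(G)$. Let $k_z\in L^2_h(D)$ represent evaluation at $z$, and
extend it by zero to $G$. Then $\|k_z\|^2=K_D(z)$, and
$\langle f,k_z\rangle=f(z)$ for all $f\in L^2_h(G)$. So the orthogonal
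projection of $k_z$ onto $L^2_h(G)$ represents evaluation at $z$ in that
space and has squared norm $K_G(z)$. By Pythagoras' theorem,
\begin{equation}\label{dist}
\sigma_{D,G}(z)=\dist(u,L^2_h(G))\qquad
\text{for every unit vector } u\in\C k_z.
\end{equation}

Let $\alpha:[0,1]\to D$ be a piecewise $C^1$ curve from $w$ to $z$. Put
$v(t):=k_{\alpha(t)}$ and $u:=\lambda v$, where the scalar function
$\lambda$ solves
\[
\lambda'=-\lambda\langle v',v\rangle/\|v\|^2,\qquad\lambda(0)=1/\|v(0)\|.
\]
Then $u'=\lambda(v'-\langle v',v\rangle v/\|v\|^2)$ is orthogonal to $u$.
Thus $\|u\|\equiv1$ and
\[
\|u'\|^2=\frac{\|v\|^2\|v'\|^2-|\langle v',v\rangle|^2}{\|v\|^4}
=\beta_D(\alpha;\alpha')^2.
\]
The last equality follows by differentiating
$\log K_D(\zeta)=\log\|k_\zeta\|^2$, since $\zeta\mapsto k_\zeta$ is
antiholomorphic. Now \eqref{dist} gives
\[
|\sigma_{D,G}(w)-\sigma_{D,G}(z)|\le\|u(0)-u(1)\|
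\le\int_0^1\beta_D(\alpha;\alpha')\,dt.\qedhere
\]
\end{proof}

The next lemma is the inductive step.

\begin{lemma}\label{step}
Let $G$ be a bounded domain, $U$ an open disc with $\bar U\subset G$, and
$0<\eps<1/3$. Then there are an open disc $V$, concentric with $U$ and of at
most half its radius, a closed disc $B\subset V$, and an open disc $W$ with
$\bar W\subset V\setminus B$, such that
\[
\sigma_{G\setminus\bar V,G}<\eps\ \text{ on }\partial U,\qquad
2\eps<\sigma_{G\setminus B,G}<3\eps\ \text{ on }\bar W.
\]
\end{lemma}

\begin{proof}
By (c), the first inequality holds once $V$ is small enough. By (c) again,
there is a concentric closed disc $B\subset V$ with
$\sigma_{G\setminus B,G}<\eps$ on $\partial V$. As we approach $\partial B$,
the kernel $K_G$ stays bounded while
$K_{G\setminus B}\ge K_{\C\setminus B}\to\infty$, so
$\sigma_{G\setminus B,G}\to1$. By continuity, $\sigma_{G\setminus B,G}$ takes
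the value $5\eps/2$ at some point of the annulus $V\setminus B$. Let $W$ be
a small disc about that point.
\end{proof}

\begin{theorem}[Zwonek]\label{main}
There exists a bounded Bergman complete domain $D\subset\C$ with
$\liminf_{z\to\partial D}K_D(z)<\infty$.
\end{theorem}

\begin{proof}
Start with $D_4:=E$ and $U_4:=\triangle(0,1/2)$. For $n=4,5,\dots$ apply
Lemma~\ref{step} to $G=D_n$, $U=U_n$ and $\eps=1/n$. Call the resulting discs
$V_n$, $B_n$ and $U_{n+1}:=W$, and put $D_{n+1}:=D_n\setminus B_n$. The
closed discs $\bar U_n$ decrease to a point $p$, and the discs
$B_n\subset U_n\setminus\bar U_{n+1}$ are pairwise disjoint. Define
\[
D:=E\setminus\Big(\{p\}\cup\bigcup_{n\ge4}B_n\Big).
\]
This is a domain, being the increasing union of the domains
$D_n\setminus\bar V_n$. It contains all the circles $\partial U_n$, and
every boundary point other than $p$ is circular. Since
$D_n\setminus\bar V_n\subset D\subset D_{n+1}$, Lemma \ref{step} gives
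\begin{equation}\label{gap}
\sigma_{D,D_n}<\frac1n\ \text{ on }\partial U_n,\qquad
\sigma_{D,D_n}>\frac2n\ \text{ on }\partial U_{n+1}.
\end{equation}

We first bound the kernel. For $4\le j<n$ the circle $\partial U_n$ lies in
$\bar U_{j+1}$, where $\sigma_{D_{j+1},D_j}<3/j$. Together with
\eqref{gap}, this shows that on $\partial U_n$
\[
\frac{K_E}{K_D}
=\frac{K_{D_n}}{K_D}\prod_{j=4}^{n-1}\frac{K_{D_j}}{K_{D_{j+1}}}
\ge\prod_{j=4}^{\infty}\Big(1-\frac9{j^2}\Big)>0.
\]
As $K_E$ is bounded on $\bar U_4$, the kernel $K_D$ is bounded on
$\bigcup_n\partial U_n$. These circles shrink to $p\in\partial D$, so
$\liminf_{z\to p}K_D(z)<\infty$.

We turn to completeness. By \eqref{gap} and Lemma \ref{lip}, every curve in
$D$ from $\partial U_n$ to $\partial U_{n+1}$ has Bergman length at least
$1/n$. Fix $w\in\partial U_4$. A curve in $D$ from $w$ to a point
$z\in U_{N+1}$ meets $\partial U_4,\dots,\partial U_{N+1}$ successively, so
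$b_D(w,z)\ge\sum_{n=4}^N1/n$. Thus $b_D(w,z)\to\infty$ as $z\to p$, and no
$b_D$-Cauchy sequence accumulates at $p$. By Corollary \ref{circ}, none
accumulates at any other boundary point. Every $b_D$-Cauchy sequence
therefore has a subsequence converging in $D$, and hence converges in $D$.
\end{proof}

\begin{remark}
The proof above gives no formulas for the discs, whereas the domain in
\cite{Z1} is explicit. The theorem does not require this, but an explicit
domain of the kind treated in \cite{Juc} can also be checked by hand. Put
\[
x_n:=8^{-n},\quad r_n:=x_ne^{-n^2/x_n^2},\quad
\Omega:=E\setminus\Big(\{0\}\cup\bigcup_{n\ge1}\bar\triangle(2x_n,r_n)\Big).
\]
The annuli $P_n:=\{r_n<|\zeta-2x_n|<x_n\}$ and $A_n:=\{4x_n<|\zeta|<7x_n\}$
are pairwise disjoint subsets of $\Omega$. Below, $C$ stands for various
absolute constants.

Let $f\in L^2_h(\Omega)$. Every annulus $P\subset\Omega$ with radii $r<R$
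contains a concentric circle $\Gamma$ with
\[
\Big(\int_\Gamma|f|\,|d\zeta|\Big)^2\le\frac{2\pi\|f\|_P^2}{\log(R/r)}.
\]
Indeed, $(\int|f|)^2\le2\pi\rho\int|f|^2$ on the circle of radius $\rho$, and
one integrates this against $d\rho/\rho$. For $z\in A_k$ and $2\le k<N$,
write Cauchy's formula for $f(z)$ on the region bounded by such circles in
$A_1,P_1,\dots,P_{N-1}$ and $A_N$. The integral over the last circle tends
to $0$ as $N\to\infty$, because $\|f\|_{A_N}\to0$. Since
$\dist(z,P_n)\ge x_n/8$, we obtain
\[
|f(z)|\le C\Big(\|f\|_{A_1}+\sum_{n\ge1}\frac{\|f\|_{P_n}}n\Big)
\le C\|f\|_\Omega,
\]
the last step by the Cauchy--Schwarz inequality. So $K_\Omega\le C$ on
$\bigcup_{k\ge2}A_k$, and $(*)$ fails.

For the same $z$, the function $g(\zeta):=1+(2x_k-z)/(\zeta-2x_k)$ satisfies
\[
g(z)=0,\qquad |g'(z)|\ge\frac1{9x_k},\qquad
\|g\|_\Omega\le\sqrt\pi+9x_k\sqrt{2\pi\log(2/r_k)}\le Ck.
\]
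The classical extremal property of the Bergman metric (see \cite{JP}) gives,
since $g(z)=0$,
\[
\beta_\Omega(z;1)\ge\frac{|g'(z)|}{\|g\|_\Omega\sqrt{K_\Omega(z)}}
\ge\frac1{Ckx_k}.
\]
Crossing $A_k$, whose width is $3x_k$, thus costs Bergman length at least
$1/(Ck)$. Completeness of $\Omega$ follows as in the last paragraph of the
proof of Theorem \ref{main}.
\end{remark}

\end{document}
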